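\documentclass[a4paper,11pt,twoside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Bem}[Theorem]{Remark}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title{A short proof of unique continuation for biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20; 31B30; 35B60}
\keywords{biharmonic maps; unique continuation}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the unique continuation theorems of Branding and Oniciuc for biharmonic maps.
\end{abstract}

\maketitle

\section{Introduction and results}

Variational principles are a basic source of distinguished maps \(\phi\colon M\to N\) between Riemannian manifolds \((M^m,g)\) and \((N^n,h)\). The Dirichlet integral \(\int_M|d\phi|^2\,dV_g\) leads to \emph{harmonic maps}, those whose \emph{tension field} \(\tau(\phi):=\tr_g\nabla d\phi\) is zero. The bienergy \(\int_M|\tau(\phi)|^2\,dV_g\) leads to the larger class of \emph{biharmonic maps}. Their equation, computed by Jiang \cite{Jiang}, is
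\begin{align}
\label{biharmonic}
\bar\Delta\tau(\phi)=\tr_gR^N(d\phi,\tau(\phi))d\phi,
\end{align}
where \(\bar\Delta\) is the rough Laplacian of \(\phi^\ast TN\).

This article is about the extent to which such a map is determined by a small piece of it. The domain \(M\) will always be connected. For harmonic maps the answer is classical \cite[Theorem 1]{Sampson}:

\begin{Theorem}[Sampson]
Two harmonic maps \(M\to N\) that have the same Taylor series at one point are equal.
\end{Theorem}

Sampson also showed that a harmonic map which sends an open set into a closed totally geodesic submanifold never leaves it \cite[Theorem 6]{Sampson}. These results rest on Aronszajn's theorem for second order elliptic inequalities \cite{Aronszajn}. Equation \eqref{biharmonic} has order four, and at that order ellipticity alone does not imply unique continuation \cite[Example 1.11]{Kazdan}. Nevertheless, Branding and Oniciuc \cite{BO} established the following three theorems, with hypotheses on open sets. The second is the main one.

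\begin{Theorem}
\label{harmonic}
A biharmonic map \(\phi\colon M\to N\) whose tension field vanishes on a non-empty open set, or merely to infinite order at one point, is harmonic.
\end{Theorem}

\begin{Theorem}
\label{main}
Two biharmonic maps \(\phi_1,\phi_2\colon M\to N\) that coincide on a non-empty open set, or merely to infinite order at one point, coincide on all of \(M\).
\end{Theorem}

\begin{Theorem}
\label{submanifold}
Suppose that \(\phi\colon M\to N\) is biharmonic and that \(P\subset N\) is an embedded totally geodesic submanifold which is closed as a subset. If \(\phi^{-1}(P)\) has an interior point, then \(\phi(M)\subset P\).
\end{Theorem}

The results for spherical targets \cite[Theorems 1.4 and 1.6]{BO} are special cases.

Our aim is a simpler proof. The point is that the pair \(z=(\phi,\tau(\phi))\), with no further unknowns, already solves a system of the form \(\Delta z=F(x,z,dz)\). Theorem \ref{main} then follows from Aronszajn's theorem in one paragraph. We also prove the required case of Aronszajn's theorem, in about a page, so that the whole argument uses only calculus and geodesic polar coordinates.

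\begin{Bem}
\begin{enumerate}
\item The proof of Theorem \ref{main} in \cite{BO} expands \eqref{biharmonic} into a fourth order equation for the coordinates of \(\phi\), using the Weitzenb\"ock formula. This brings in the full Hessian of \(\phi\). One then works with the \(n(m+2)\) unknowns \((\phi,d\phi,\Delta\phi)\), estimates seven nonlinear terms and quotes \cite{Aronszajn}. Here there are \(2n\) unknowns, and neither the fourth order equation nor the Hessian appears.
\item The closest earlier argument is that of Branding, Montaldo, Oniciuc and Ratto \cite{BMOR} for polyharmonic maps of order at least three. They already use the components of \(\tau(\phi)\) as unknowns, and they observe that agreement to infinite order suffices. However, they keep \(d\phi\) among the unknowns, so that the equations must be differentiated and the resulting terms estimated. We show that this step can be dropped.
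\item The plan of subtracting two coordinate equations and applying \cite{Aronszajn} is Sampson's. Theorem \ref{harmonic} goes back to \cite{CMO}; we include it for completeness and deduce it as in \cite{BO}. The comparison with a coordinate projection in the proof of Theorem \ref{submanifold} is also taken from \cite{BO}.
\item Our proof of Aronszajn's theorem adapts classical ideas. An energy on spheres that depends on a large parameter was used by Kato \cite{Kato} to study growth at infinity, and perturbing the weight \(r^{-s}\) is a standard device in Carleman estimates. For the related method of frequency functions see \cite{GL,Kazdan}.
\end{enumerate}
\end{Bem}

Manifolds have no boundary, and all metrics and maps are smooth. Our signs are fixed by \(R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}\) and \(\bar\Delta=\tr_g\nabla^2\). The operator \(\Delta=\operatorname{div}\operatorname{grad}\) acts componentwise on vector-valued functions. Repeated indices \(i,j\) are summed from \(1\) to \(m\).

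\section{Proofs of the theorems}

All three results will be reduced to the following case of Aronszajn's theorem \cite{Aronszajn}. It is proved in Section \ref{section-aro}, which a reader who prefers to quote it, as \cite{BO} and \cite{BMOR} do, can skip.

\begin{Theorem}[Aronszajn]
\label{aro}
Let \(u\) be a smooth \(\R^q\)-valued function near \(p\in M\) such that
\begin{align}
\label{inequality}
|\Delta u|\leq C\left(|u|+|du|\right)
\end{align}
for some constant \(C\). If \(u\) vanishes to infinite order at \(p\), then \(u=0\) near \(p\).
\end{Theorem}

\subsection{Proof of Theorem \ref{harmonic}}

Take charts \(U\) of \(M\) and \(V\) of \(N\) with \(\phi(U)\subset V\), and identify \(V\) with an open subset of \(\R^n\). Then \(\phi\) and any section \(\sigma\) of \(\phi^\ast TN\) are \(\R^n\)-valued functions on \(U\). We regard the Christoffel symbols of \(N\) as bilinear maps \(\Gamma_y\colon\R^n\times\R^n\to\R^n\), \(y\in V\), and write \(D_X\Gamma\) for the derivative with respect to \(y\) in the direction \(X\).

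With \(\Gamma\) evaluated at \(\phi\), we have \(\nabla_{\partial_i}\sigma=\partial_i\sigma+\Gamma(\partial_i\phi,\sigma)\). Inserting this in \(\bar\Delta=g^{ij}(\nabla_{\partial_i}\nabla_{\partial_j}-\nabla_{\nabla_{\partial_i}\partial_j})\) and using the product rule gives the familiar formula
\begin{align}
\label{rough}
\bar\Delta\sigma=\Delta\sigma+\Gamma(\Delta\phi,\sigma)+S(\phi,\sigma),
\end{align}
where
\begin{align*}
S(\phi,\sigma):=g^{ij}\Big(2\Gamma(\partial_i\phi,\partial_j\sigma)+(D_{\partial_i\phi}\Gamma)(\partial_j\phi,\sigma)+\Gamma\big(\partial_i\phi,\Gamma(\partial_j\phi,\sigma)\big)\Big)
\end{align*}
contains no second derivatives. What matters is that the second derivatives of \(\phi\) enter \eqref{rough} only through \(\Delta\phi\).

\begin{Lem}
\label{system}
There is a smooth map \(F\colon U\times(V\times\R^n)\times\R^{2nm}\to\R^{2n}\), depending only on the metrics and the charts, such that for every biharmonic map \(\phi\colon U\to V\) the pair \(z=(\phi,\tau(\phi))\) solves
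\begin{align*}
\Delta z=F(x,z,dz).
\end{align*}
\end{Lem}

\begin{proof}
Put \(\sigma=\tau(\phi)\). The definition of the tension field and, by \eqref{rough}, equation \eqref{biharmonic} read
\begin{align}
\label{first}
\Delta\phi&=\sigma-g^{ij}\Gamma(\partial_i\phi,\partial_j\phi),\\
\label{second}
\Delta\sigma&=g^{ij}R^N(\partial_i\phi,\sigma)\partial_j\phi-\Gamma(\Delta\phi,\sigma)-S(\phi,\sigma).
\end{align}
Replace \(\Delta\phi\) in \eqref{second} by the right hand side of \eqref{first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harmonic}]
The set of points at which \(\sigma=\tau(\phi)\) vanishes to infinite order is closed and non-empty. The right hand side of \eqref{second} is linear in \((\sigma,d\sigma)\) with smooth coefficients, so \(u=\sigma\) locally satisfies \eqref{inequality}. By Theorem \ref{aro} the set is also open, hence equal to \(M\).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

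The set \(Z\) of points at which \(\phi_1\) and \(\phi_2\) agree to infinite order is closed and non-empty, so it suffices to show that it is open. Let \(p\in Z\), take charts around \(p\) and \(\phi_1(p)=\phi_2(p)\), and put \(z_k=(\phi_k,\tau(\phi_k))\) for \(k=1,2\). By \eqref{first}, the difference \(u=z_1-z_2\) vanishes to infinite order at \(p\). In particular, \((x,z_1,dz_1)\) and \((x,z_2,dz_2)\) tend to the same point as \(x\to p\). The smooth map \(F\) of Lemma \ref{system} is Lipschitz in a neighbourhood of that point. Hence, near \(p\),
\begin{align*}
|\Delta u|=|F(x,z_1,dz_1)-F(x,z_2,dz_2)|\leq C\left(|u|+|du|\right).
\end{align*}
Theorem \ref{aro} gives \(u=0\) near \(p\). Thus \(\phi_1=\phi_2\) near \(p\), and \(Z\) is open. \qed

\subsection{Proof of Theorem \ref{submanifold}}

Let \(W\neq\emptyset\) be the interior of \(\phi^{-1}(P)\). It suffices to show that every \(p\in\overline W\) lies in \(W\). As \(P\) is closed, \(\phi(p)\in P\). Choose the chart \(V\) around \(\phi(p)\) so that \(V\cap P=V\cap L\) for a linear subspace \(L\subset\R^n\). Since \(P\) is totally geodesic, at points of \(V\cap L\) the map \(\Gamma\) sends vectors of \(L\) into \(L\). The same is then true of \(D_X\Gamma\) for \(X\in L\), and hence of \(R^N\).

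Let \(\pi\colon\R^{2n}\to L\times L\) be the orthogonal projection, \(z=(\phi,\tau(\phi))\) and \(u=z-\pi z\). By \eqref{first}, \(u\) vanishes at the points of \(W\) near \(p\), and so by continuity it vanishes to infinite order at \(p\). Moreover, \(F(x,\pi z,\pi dz)\in L\times L\), because \eqref{first} and \eqref{second} are built from \(\Gamma\), \(D\Gamma\) and \(R^N\). The Lipschitz bound used above now gives, near \(p\),
\begin{align*}
|\Delta u|=\big|(1-\pi)\big(F(x,z,dz)-F(x,\pi z,\pi dz)\big)\big|\leq C\left(|u|+|du|\right).
\end{align*}
By Theorem \ref{aro} we have \(u=0\) near \(p\), and therefore \(p\in W\). \qed

\subsection{Proof of Theorem \ref{aro}}
\label{section-aro}

We rewrite \eqref{inequality} as an evolution equation in the distance from \(p\), and then differentiate a single energy.

\smallskip
\emph{Step 1: Polar coordinates.}
On a small closed geodesic ball around \(p\), of radius \(b\leq1\), we have \(g=dr^2+r^2\gamma_r\). Here \(\gamma_r\), \(0\leq r\leq b\), is a smooth family of metrics on \(\mathbb{S}^{m-1}\) and \(\gamma_0\) is round: in normal coordinates, \(\gamma_r\) at \(\theta\) is the restriction of \((g_{ij}(r\theta))\) to \(T_\theta\mathbb{S}^{m-1}\). Let \(d\theta\) be the measure of \(\gamma_0\) (counting measure if \(m=1\)) and \(J\,d\theta\) that of \(\gamma_r\). We write \((\cdot,\cdot)\) and \(\|\cdot\|\) for the inner product and norm of \(L^2(d\theta;\R^q)\), \(d_\theta\) for the differential along the sphere, and a prime for \(r\partial_r\). Put
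\begin{align*}
a=\frac{m-2}{2},\qquad v=r^au,\qquad A=a^2-\operatorname{div}_{\gamma_0}\operatorname{grad}_{\gamma_r},
\end{align*}
and
\begin{align*}
Q(r)=(Av,v)=\int_{\mathbb{S}^{m-1}}\left(|d_\theta v|_{\gamma_r}^2+a^2|v|^2\right)d\theta.
\end{align*}
The polar form \(\Delta=\partial_r^2+\left(\frac{m-1}{r}+\partial_r\log J\right)\partial_r+r^{-2}\Delta_{\gamma_r}\) of the Laplacian becomes
\begin{align*}
r^{a+2}\Delta u=v''-Av+(\log J)'(v'-av)+\langle d_\theta\log J,d_\theta v\rangle_{\gamma_r}.
\end{align*}
Both \((\log J)'\) and \(d_\theta\log J\) are \(O(r)\), since \(J\) is smooth and equals \(1\) at \(r=0\). Also \(r^{a+1}|du|\leq|v'-av|+|d_\theta v|_{\gamma_r}\). So \eqref{inequality} yields a constant \(K\geq1\) with
\begin{align}
\label{evolution}
\|v''-Av\|\leq Kr\big(\|v\|+\|v'\|+\sqrt{Q}\big),\qquad 0<r\leq b.
\end{align}
When we differentiate the integral defining \(Q\), the metric contributes \(O(r)Q\), because \(\gamma_r'=O(r)\). After enlarging \(K\) we therefore also have
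\begin{align}
\label{Qprime}
Q'\geq2(Av,v')-(K-1)rQ.
\end{align}

\smallskip
\emph{Step 2: The energy.}
For a parameter \(s\geq4K^2e^K\) define
\begin{align*}
\lambda=se^{-Kr},\qquad w=v'-\lambda v,\qquad G(r)=\|w\|^2+\lambda^2\|v\|^2-Q.
\end{align*}
Then \(4K^2\leq\lambda\leq s\), \(\lambda'=-Kr\lambda\), and
\begin{align*}
v'=\lambda v+w,\qquad w'=-\lambda w-\lambda^2v+Av+f,\qquad\text{where}\quad f:=v''-Av+Kr\lambda v.
\end{align*}
Together with \eqref{Qprime} this gives
\begin{align*}
\left(\|w\|^2\right)'&=-2\lambda\|w\|^2-2\lambda^2(v,w)+2(Av,w)+2(f,w),\\
\left(\lambda^2\|v\|^2\right)'&=(2\lambda-2Kr)\lambda^2\|v\|^2+2\lambda^2(v,w),\\
-Q'&\leq-(2\lambda-Kr)Q-rQ-2(Av,w).
\end{align*}
The terms with \((v,w)\) and \((Av,w)\) cancel in the sum, which is
\begin{align}
\label{Gprime}
G'-(2\lambda-Kr)G\leq2(f,w)-(4\lambda-Kr)\|w\|^2-Kr\lambda^2\|v\|^2-rQ.
\end{align}
By \eqref{evolution}, \(\lambda\geq1\) and \(r\leq1\),
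\begin{align*}
2(f,w)\leq2Kr\big(\|w\|+3\lambda\|v\|+\sqrt{Q}\big)\|w\|\leq12K^2\|w\|^2+r\lambda^2\|v\|^2+rQ.
\end{align*}
As \(4\lambda-Kr\geq12K^2\), the right hand side of \eqref{Gprime} is non-positive. Thus
\begin{align}
\label{monotone}
r\frac{dG}{dr}\leq(2\lambda-Kr)G.
\end{align}

\smallskip
\emph{Step 3: Conclusion.}
Suppose that \(G(r_0)>0\) for some \(r_0\in(0,b]\). Integrating \eqref{monotone}, we get
\begin{align*}
G(r)\geq G(r_0)\exp\left(-\int_r^{r_0}\frac{2\lambda(t)-Kt}{t}\,dt\right)\geq G(r_0)\left(\frac{r}{r_0}\right)^{2s},\qquad0<r<r_0.
\end{align*}
This is impossible: \(u\) and \(du\), and hence \(G\), tend to zero faster than every power of \(r\). So \(G\leq0\), and in particular
\begin{align*}
s^2e^{-2Kr}\|v\|^2\leq Q\qquad\text{on }(0,b].
\end{align*}
Since \(v\), \(Q\) and \(K\) do not depend on \(s\), letting \(s\to\infty\) gives \(v=0\). Hence \(u=0\) on the ball. \qed

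\subsection{A remark on polyharmonic maps}

The same reduction works in every order. Let \(k\geq3\) and put \(\sigma_\ell=\bar\Delta^\ell\tau(\phi)\). The equation for polyharmonic maps of order \(k\), displayed in \cite[Section 1]{BMOR}, expresses \(\bar\Delta\sigma_{k-2}\) as a linear combination with constant coefficients of terms
\begin{align*}
\tr_gR^N(\sigma_{k-2},d\phi)d\phi\qquad\text{and}\qquad\tr_gR^N(\nabla\sigma_\ell,\sigma_{\ell'})d\phi,\qquad0\leq\ell,\ell'\leq k-2.
\end{align*}
Apply \eqref{rough} to this equation and to \(\bar\Delta\sigma_\ell=\sigma_{\ell+1}\) for \(\ell<k-2\), and eliminate \(\Delta\phi\) by \eqref{first}. This gives Lemma \ref{system} for \(z=(\phi,\sigma_0,\ldots,\sigma_{k-2})\), with \(F\) again built from \(\Gamma\), \(D\Gamma\) and \(R^N\). The proofs of Theorems \ref{main} and \ref{submanifold} then apply, with \(L^k\) in place of \(L\times L\). In particular they yield \cite[Theorems 1.2 and 1.3]{BMOR}, the latter with any closed embedded totally geodesic submanifold in place of the equator of a sphere.

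\end{document}
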